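\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{xcolor,mdframed,enumerate,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newmdenv[backgroundcolor=blue!5,skipabove=6pt,skipbelow=6pt]{summary}
\newmdenv[backgroundcolor=olive!10,skipabove=6pt,skipbelow=6pt]{keybox}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dat}{\mathfrak{d}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

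\begin{document}
\title{An optimal concurring reduction scheme for Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguero, Arsie, Frejlich and Mencattini asked when the reductions of two concurring Dirac structures again concur, and gave a sufficient condition: the existence of a common \emph{witness}. We give a necessary and sufficient condition, in the form of a Gauss equation. From it we extract a vector space, the \emph{defect}, which is computed by linear algebra at a single point, and whose vanishing kills the obstruction to concurrence there. No witness is needed.

Conversely, this is the weakest condition at a point with that effect, apart from explicit low-rank cases which disappear when four spectator variables are added. Applications include reductions in which only one of the two structures is constrained. We also show that the witness theorem needs an extra hypothesis for structures which concur only weakly, and we supply one.
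\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When second-class constraints are imposed on a Hamiltonian system, its Poisson bracket is replaced by the Dirac bracket \cite{Dirac}. This replacement is not linear in the bracket. As a result, a bihamiltonian system usually stops being bihamiltonian once it is constrained, and one would like to know which constraints avoid this.

Dirac geometry \cite{Courant,Bursztyn} is the natural setting for the question. Consider a diagram
\begin{align}\tag{$\mathfrak{T}$}\label{triangle}
 M \stackrel{i}{\longleftarrow} X \stackrel{p}{\longrightarrow} Y
\end{align}
made of an injective immersion $i$ and a surjective submersion $p$ with connected fibres, and put $F:=\ker p_*$. A Dirac structure $L_M$ on $M$ has a \emph{Dirac reduction} if $p_!i^!(L_M)$ is a Dirac structure $L_Y$ on $Y$. Following \cite{FMT}, two Dirac structures \emph{concur} if their cotangent product
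\begin{align*}
 L_M\circledast R_M=\{u+v+\xi \mid u+\xi\in L_M,\ v+\xi\in R_M\}
\end{align*}
is Dirac, and they \emph{concur weakly} if this holds on an open, dense set. For Poisson structures, both notions mean that the Schouten bracket vanishes.

The most general result so far is due to Aguero, Arsie, Frejlich and Mencattini \cite[Theorem 28]{AAFM}, who extend the Marsden--Ratiu theorem \cite{MR} and its bihamiltonian form \cite{CMP,CFMP}. It says that $L_Y$ and $R_Y$ inherit weak concurrence if $L_M$ and $R_M$ have a common \emph{witness}. A witness for $L_M$ is a subbundle $E\subset TM|_X$ with $E\cap TX=F$, subject to a smoothness condition, an involutivity condition, and the inclusion
\begin{align}\label{eq:wit3}
 L_M\cap E^{\perp}\subset TX\oplus T^*M|_X .
\end{align}
This is a strong demand. For instance, there is no witness if the kernel of $L_M$ is not tangent to $X$, or if $L_M$ is Poisson and $L_Y$ is not.

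Our first result determines when the reductions concur, with no auxiliary hypothesis. A torsion-free connection $\nabla$ on $M$ gives a second fundamental form $\II$ of $X$, and a three-form $\Theta^{\nabla}$ on $L_M\oplus R_M$ which plays the role of the Schouten bracket. Every element of $L_Y\circledast R_Y$ is the image $\overline w$ of a pair $w=(u+\xi,v+\eta)\in L_M\oplus R_M$ with $u,v\in TX$. The covectors $\xi$ and $\eta$ agree on $TX$, but their difference $\delta w:=\xi-\eta\in N^*X$ need not vanish.

\begin{theorem*}[Gauss equation]
 Let $L_M$ and $R_M$ have Dirac reductions. On an open, dense set of \emph{regular} points of $X$, the Courant tensor of $L_Y\circledast R_Y$ is given by
 \begin{align*}
  \Upsilon(\overline w_1,\overline w_2,\overline w_3)=\Theta^{\nabla}(w_1,w_2,w_3)+\cyc\big\langle \delta w_3,\II(u_1,v_2)-\II(u_2,v_1)\big\rangle .
 \end{align*}
 The reductions concur weakly if and only if the right-hand side vanishes there.
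\end{theorem*}

The equation points to $\delta$ as the source of trouble. The part of $\delta$ which cannot be removed by a better choice of $w$, or absorbed in the common kernel of $L_Y$ and $R_Y$, is a subquotient of $N^*_xX$ which we call the \emph{defect} at $x$ (Definition \ref{def:defect}). It depends only on the \emph{linear datum}
\begin{align*}
 \dat_x=(T_xM,T_xX,F_x,L_{M,x},R_{M,x}).
\end{align*}

\begin{theorem*}[Concurring reduction without witnesses]
 Let $L_M$ and $R_M$ concur and have Dirac reductions. The Courant tensor of $L_Y\circledast R_Y$ vanishes at the image of each regular point of zero defect. If these images are dense in $Y$, then $L_Y$ and $R_Y$ concur weakly, and they concur if $L_Y\circledast R_Y$ is smooth.
\end{theorem*}

A common witness makes the defect vanish everywhere, and only \eqref{eq:wit3} is needed for that. The defect also vanishes in many cases where no witness exists. For example, if $X$ is a leaf of $L_M$, or if \eqref{triangle} is a Hamiltonian reduction of $L_M$ at level zero, it vanishes \emph{whatever $R_M$ is}.

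Our third result is a converse. Call a linear datum \emph{conclusive} if its occurrence at a regular point $x$, for concurring $L_M$ and $R_M$, forces the Courant tensor of $L_Y\circledast R_Y$ to vanish at $p(x)$. Certain data of low rank, which we call \emph{thin}, must be set apart. If the reduced structures are bivectors, thin just means that they are linearly dependent.

\begin{theorem*}[Optimality]
 A linear datum which is not thin is conclusive if and only if its defect is zero. An arbitrary datum has zero defect if and only if it is conclusive after taking the product with every trivial reduction.
\end{theorem*}

We do not classify the thin data which are conclusive on their own. Note also that optimality refers to criteria checked at one point. Among criteria imposed at all points of $X$ at once, we show that no weakest one exists (Proposition \ref{pro:nobest}).

The last section contains applications, and two examples on the difference between concurrence and weak concurrence. One of them shows that \cite[Theorem 28]{AAFM} fails as stated when $L_M$ and $R_M$ concur only weakly. Theorem \ref{thm:main} and Proposition \ref{pro:heredity} repair it. We close with a comparison with earlier work.

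\section{Preliminaries}

Our conventions are those of \cite{AAFM,FMT}. Submanifolds are injectively immersed. We often use that a vector bundle map has locally constant rank on an open, dense set.

\subsection{Dirac structures}

The bundle $\T M=TM\oplus T^*M$ carries the pairing and the Dorfman bracket
\begin{align*}
 &\langle u+\xi,v+\eta\rangle=\xi(v)+\eta(u), & [u+\xi,v+\eta]=[u,v]+\mathscr{L}_u\eta-\iota_v\dd\xi .
\end{align*}
A Lagrangian subbundle $L$ is {\bf Dirac} if its {\bf Courant tensor} $\Upsilon_L(a_1,a_2,a_3)=\langle[a_1,a_2],a_3\rangle$ vanishes. Its {\bf kernel} is $K(L)=L\cap TM$, and $\pr_{T^*}(L)=K(L)^{\circ}$. The pullback of a Dirac structure is Dirac whenever it is smooth \cite[Proposition 5.6]{Bursztyn}.

\subsection{Cotangent products}

Let $L_M,R_M$ be Dirac structures on $M$. We write elements of $L_M\oplus R_M$ as
\begin{align*}
 & w=(a,b)=(u+\xi,v+\eta), & \delta w:=\xi-\eta,
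\end{align*}
with matching subscripts when there are several, and call $u,v$ the {\bf anchors} of $w$. Put
\begin{align*}
 & W_M:=\ker\delta, & C_M:=K(L_M)\cap K(R_M).
\end{align*}
Then $L_M\circledast R_M$ is the image of $\jmath:W_M\to\T M$, $\jmath(w)=u+v+\xi$, and it is Lagrangian at each point. The image of $\delta$ is $C_M^{\circ}$. Hence $W_M$ and $L_M\circledast R_M$ are smooth along any submanifold on which $C_M$ has constant rank.

We take concurrence on an open, dense set as the definition of {\bf weak concurrence}; see \cite[Definition 4 and Lemma 8]{FMT}. By continuity of the Courant tensor, the product is then Dirac on every open set where it is smooth.

\subsection{Linear data}

A {\bf linear datum} $\dat=(V,T,F,L,R)$ consists of finite-dimensional real vector spaces $F\subset T\subset V$ and Lagrangian subspaces $L,R\subset V\oplus V^*$. We set
\begin{align*}
 && U:=T/F, && I:=F\oplus T^{\circ}, && I^{\perp}=T\oplus F^{\circ}.
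\end{align*}
The natural surjection $q:I^{\perp}\to U\oplus U^*$ has kernel $I$ and preserves the pairings. The reduced Lagrangians are
\begin{align*}
 & L_U:=q(L\cap I^{\perp}), & R_U:=q(R\cap I^{\perp}),
\end{align*}
and $W_U$, $C_U$ are defined from them as above. The space of {\bf lifts}
\begin{align*}
 P:=\{w\in (L\cap I^{\perp})\oplus(R\cap I^{\perp}) \mid \delta w\in T^{\circ}\}
\end{align*}
is mapped onto $W_U$ by $q$, applied to both components.

A diagram \eqref{triangle} and two Dirac structures on $M$ give a datum $\dat_x$ at each $x\in X$. The equation $L_Y=p_!i^!(L_M)$ means that $L_{Y,p(x)}=q(L_{M,x}\cap I_x^{\perp})$ for all $x\in X$.

\section{The concurrence tensor}

\begin{summary}
We express concurrence through a tensor which is defined at every point, including those where the cotangent product jumps. This matters because $X$ may consist entirely of such points.
\end{summary}

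Let $\nabla$ be a torsion-free connection on $M$. The induced connection on $\T M$ preserves the pairing. Given a Lagrangian subbundle $L$, a vector $z\in T_xM$ and $a,a'\in L_x$, choose a curve $\gamma$ with $\dot\gamma(0)=z$ and a smooth path $a(t)\in L_{\gamma(t)}$ with $a(0)=a$, and put
\begin{align*}
 (\nabla_zL)(a,a'):=\langle \nabla_ta(0),a'\rangle .
\end{align*}

\begin{lemma}\label{lem:derivative}
 This expression is independent of the choices, trilinear, and skew in $a,a'$. For $a_j=u_j+\xi_j\in L_x$,
 \begin{align}\label{eq:courant}
  \Upsilon_L(a_1,a_2,a_3)=\cyc(\nabla_{u_1}L)(a_2,a_3).
 \end{align}
\end{lemma}
\begin{proof}
 Write $a(t)=\sum_k c_k(t)e_k(\gamma(t))$ in a local frame of $L$. Since $L$ is isotropic, the expression equals $\sum_k c_k(0)\langle\nabla_ze_k,a'\rangle$. Skew-symmetry follows by differentiating $\langle e_k,e_l\rangle=0$. Since $\nabla$ is torsion-free, $[u,v]=\nabla_uv-\nabla_vu$ and
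 \begin{align*}
  (\mathscr L_u\eta-\iota_v\dd\xi)(z)=(\nabla_u\eta-\nabla_v\xi)(z)+\eta(\nabla_zu)+(\nabla_z\xi)(v).
 \end{align*}
 For sections, this gives
 \begin{align*}
  \langle[a_1,a_2],a_3\rangle=\langle\nabla_{u_1}a_2,a_3\rangle-\langle\nabla_{u_2}a_1,a_3\rangle+\langle\nabla_{u_3}a_1,a_2\rangle,
 \end{align*}
 which is \eqref{eq:courant}.
\end{proof}

For Dirac structures $L_M$ and $R_M$, define a three-form on $L_M\oplus R_M$ by
\begin{align}\label{eq:theta}
 \Theta^{\nabla}(w_1,w_2,w_3):=\cyc\Big((\nabla_{v_1}L_M)(a_2,a_3)+(\nabla_{u_1}R_M)(b_2,b_3)\Big).
\end{align}
Each structure is thus differentiated along the anchor of the other.

\begin{lemma}\label{lem:change}
 If $S$ is a symmetric $TM$-valued bilinear form on $TM$, then
 \begin{align*}
  (\Theta^{\nabla}-\Theta^{\nabla+S})(w_1,w_2,w_3)=\cyc\big\langle\delta w_3,S(u_1,v_2)-S(u_2,v_1)\big\rangle .
 \end{align*}
\end{lemma}
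\begin{proof}
 Replacing $\nabla$ by $\nabla+S$ adds $\xi_3(S(z,u_2))-\xi_2(S(z,u_3))$ to $(\nabla_zL_M)(a_2,a_3)$, and similarly for $R_M$. So it adds to \eqref{eq:theta} the cyclic sum of
 \begin{align*}
  \xi_3(S(v_1,u_2))-\xi_2(S(v_1,u_3))+\eta_3(S(u_1,v_2))-\eta_2(S(u_1,v_3)).
 \end{align*}
 After a cyclic shift of indices in the second and fourth terms, this becomes the cyclic sum of $(\eta_3-\xi_3)\big(S(u_1,v_2)-S(u_2,v_1)\big)$.
\end{proof}

In particular, the restriction $\Theta_M$ of $\Theta^{\nabla}$ to $W_M$ does not depend on $\nabla$. We call it the {\bf concurrence tensor}.

\begin{lemma}\label{lem:product}
 Let $w_1,w_2,w_3\in W_{M,x}$.
 \begin{enumerate}[a)]
  \item Suppose that $D:=L_M\circledast R_M$ is smooth near $x$, and that the anchors of the $w_j$ are tangent to a submanifold $Z\ni x$ along which $C_M$ has constant rank. Then
  \begin{align*}
   \Theta_M(w_1,w_2,w_3)=\Upsilon_D(\jmath w_1,\jmath w_2,\jmath w_3).
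  \end{align*}
  \item If $C_M$ has constant rank near $x$ and $w_1\in C_M\oplus C_M$, then $\Theta_M(w_1,w_2,w_3)=0$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 a) Extend $w_2$ to a section of the vector bundle $W_M|_Z$. Then $\jmath w_2$ is a section of $D|_Z$. Since $\xi_j=\eta_j$, for $z\in T_xZ$ we get
 \begin{align*}
  (\nabla_zD)(\jmath w_2,\jmath w_3)&=\xi_3(\nabla_zu_2+\nabla_zv_2)+(\nabla_z\xi_2)(u_3+v_3)\\
  &=(\nabla_zL_M)(a_2,a_3)+(\nabla_zR_M)(b_2,b_3).
 \end{align*}
 Take $z=u_1+v_1$ and sum cyclically. By \eqref{eq:courant}, the left-hand side gives $\Upsilon_D$, and the right-hand side gives $\Upsilon_{L_M}+\Upsilon_{R_M}+\Theta_M=\Theta_M$.

 b) By linearity and symmetry we may take $w_1=(k,0)$ with $k\in C_{M,x}$. Then
 \begin{align*}
  \Theta_M(w_1,w_2,w_3)=(\nabla_kR_M)(b_2,b_3)+(\nabla_{v_2}L_M)(a_3,k)+(\nabla_{v_3}L_M)(k,a_2).
 \end{align*}
 Extend $k$ to a section of $C_M$. It is a section of both $L_M$ and $R_M$, so
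 \begin{align*}
  (\nabla_zL_M)(k,a_j)=\xi_j(\nabla_zk)=(\nabla_zR_M)(k,b_j).
 \end{align*}
 The sum above is therefore $\Upsilon_{R_M}(k,b_2,b_3)=0$.
\end{proof}

\begin{definition}\label{def:along}
 We say that $L_M$ and $R_M$ {\bf concur along} a submanifold $X$ if, for all $x$ in an open, dense subset of $X$, the tensor $\Theta_M$ vanishes on all triples in $W_{M,x}$ whose anchors are tangent to $X$.
\end{definition}

\begin{corollary}\label{cor:along}
 Concurring Dirac structures concur along every submanifold. Concurrence along $M$ is the same as weak concurrence. Weakly concurring structures concur along $X$ if the open set where their product is smooth meets $X$ in a dense subset.
\end{corollary}
\begin{proof}
 In each case, apply Lemma \ref{lem:product} a) on the open, dense subset of the submanifold where the restriction of $C_M$ has locally constant rank and near which the product is smooth.
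\end{proof}

\section{The Gauss equation}

\begin{summary}
We compute the Courant tensor of the reduced cotangent product from ambient quantities. This gives a necessary and sufficient condition for the reductions to concur weakly.
\end{summary}

Fix a diagram \eqref{triangle}. Around any $x\in X$ there are coordinates $(y,f,r)$ on $M$ and $y$ on $Y$, in which a neighbourhood of $x$ in $X$ is $\{r=0\}$ and $p(y,f,0)=y$. Denote by $\partial$ the flat connections of both charts. In these coordinates, $I$, $I^{\perp}$ and $q$ are constant.

\begin{lemma}\label{lem:transfer}
 Let $L_M$ and $L_Y=p_!i^!(L_M)$ be Lagrangian subbundles, and let $Z\subset X$ be a submanifold through $x$ along which $L_M\cap I$ has constant rank. Then
 \begin{align*}
  (\partial_{p_*z}L_Y)(qa,qa')=(\partial_zL_M)(a,a')
 \end{align*}
 for all $z\in T_xZ$ and $a,a'\in L_{M,x}\cap I_x^{\perp}$.
\end{lemma}
\begin{proof}
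 The family $L_M\cap I^{\perp}=(L_M+I)^{\perp}$ is a vector bundle along $Z$. Take a curve $\gamma$ in $Z$ with $\dot\gamma(0)=z$, and a section $a(t)$ of that bundle along $\gamma$ with $a(0)=a$. Then $qa(t)$ is a section of $L_Y$ along $p\circ\gamma$. As $I^{\perp}$ and $q$ are constant, $\dot a(0)$ lies in $I^{\perp}$, and the left-hand side equals $\langle q\dot a(0),qa'\rangle=\langle\dot a(0),a'\rangle$.
\end{proof}

Suppose now that the Dirac structures $L_M$ and $R_M$ have Dirac reductions $L_Y$ and $R_Y$. If $L_M\cap I$ and $R_M\cap I$ have constant rank along $Z$, the lemma gives
\begin{align}\label{eq:transfer}
 \Theta_Y(qw_1,qw_2,qw_3)=\Theta^{\partial}(w_1,w_2,w_3)
\end{align}
for all lifts $w_j\in P_x$ whose anchors are tangent to $Z$.

\begin{definition}
 A point $x\in X$ is {\bf regular} if $L_M\cap I$, $R_M\cap I$ and $C_M|_X$ have constant rank near $x$ in $X$, and $C_Y$ has constant rank near $p(x)$.
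\end{definition}

Since $p$ is an open map, the regular points always form an open, dense subset of $X$. Its image is open and dense in $Y$, and $L_Y\circledast R_Y$ is smooth there. For $w\in P_x$ we write $\overline w:=\jmath(qw)$; every element of $(L_Y\circledast R_Y)_{p(x)}$ has this form.

\begin{theorem}[Gauss equation]\label{thm:gauss}
 Let $L_M$ and $R_M$ have Dirac reductions $L_Y$ and $R_Y$. Let $\nabla$ be a torsion-free connection on $M$, and let $\II(u,v):=\nabla_uv \bmod TX$ be the second fundamental form of $X$. If $x$ is regular and $w_1,w_2,w_3\in P_x$, then
 \begin{equation}\label{eq:gauss}
 \begin{split}
  \Upsilon_{L_Y\circledast R_Y}(\overline w_1,\overline w_2,\overline w_3)={}&\Theta^{\nabla}(w_1,w_2,w_3)\\
  &+\cyc\big\langle \delta w_3,\II(u_1,v_2)-\II(u_2,v_1)\big\rangle .
 \end{split}
 \end{equation}
 Hence $L_Y$ and $R_Y$ concur weakly if and only if the right-hand side vanishes on $P_x$ for every regular $x$.
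\end{theorem}
\begin{proof}
 By Lemma \ref{lem:product} a), applied to an open neighbourhood of $p(x)$ in $Y$, the left-hand side is $\Theta_Y(qw_1,qw_2,qw_3)$. By \eqref{eq:transfer}, with $Z$ a neighbourhood of $x$ in $X$, this equals $\Theta^{\partial}(w_1,w_2,w_3)$.

 Write $\nabla=\partial+S$. Since $X$ is linear in the chart, $S(u,v)=\II(u,v) \bmod TX$ for $u,v\in TX$. The covectors $\delta w_j$ annihilate $TX$, so Lemma \ref{lem:change} gives \eqref{eq:gauss}. The last assertion holds because the regular points have open, dense image in $Y$.
\end{proof}

If $L_M$ and $R_M$ have constant coefficients, then $\Theta^{\nabla}=0$ for the flat connection, and the whole obstruction comes from the curvature of $X$.

\begin{example}
 On $\mathbb R^4$, take the graphs of the foliations $\langle\partial_1,\partial_3\rangle$ and $\langle\partial_2,\partial_4\rangle$, and let $X=Y=\{x_3+x_4=x_1x_2\}$. At the origin,
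 \begin{align*}
  && w_1=(\partial_1,0), && w_2=(0,\partial_2), && w_3=(\dd x_4,-\dd x_3)
 \end{align*}
 are lifts, and the right-hand side of \eqref{eq:gauss} is $\langle \dd x_3+\dd x_4,\II(\partial_1,\partial_2)\rangle=1$. Indeed, the induced foliations are spanned by $\partial_1+x_2\partial_3$ and $\partial_2+x_1\partial_4$, whose bracket is $\partial_4-\partial_3$.
\end{example}

\section{The defect of a reduction}

\begin{summary}
This section is linear algebra. We define the defect, compute it, and compare its vanishing with the existence of a witness.
\end{summary}

Fix a datum $\dat=(V,T,F,L,R)$. Two kinds of elements of $W_U$ are harmless in the Gauss equation: those with a lift in $\ker\delta$, and, by Lemma \ref{lem:product} b), those in $C_U\oplus C_U$.

\begin{keybox}
\begin{definition}\label{def:defect}
 The {\bf defect} of $\dat$ is the vector space
 \begin{align*}
  \Def(\dat):=\frac{W_U}{q(P\cap\ker\delta)+(C_U\oplus C_U)} .
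 \end{align*}
 The datum is {\bf strict} if $q(P\cap\ker\delta)=W_U$. Strict data have zero defect.
\end{definition}
\end{keybox}

Let $\widehat F\subset T$ be the preimage of $C_U\subset T/F$, and let $\widehat I:=\widehat F\oplus T^{\circ}=q^{-1}(C_U)$. If $L_U$ or $R_U$ is the graph of a bivector, then $\widehat I=I$. Put
\begin{align*}
 & A_L:=\pr_{V^*}(L\cap I^{\perp}), & B_L:=\pr_{V^*}(L\cap\widehat I\,),
\end{align*}
and likewise for $R$.

\begin{lemma}\label{lem:formula}
 The assignment $qw\mapsto\delta w$, for $w\in P$, induces an isomorphism
 \begin{align*}
  \Def(\dat)\simeq\frac{(A_L+A_R)\cap T^{\circ}}{B_L+B_R}.
 \end{align*}
\end{lemma}
\begin{proof}
 The preimage of $C_U\oplus C_U$ in $P$ is $P_0=(L\cap\widehat I\,)\oplus(R\cap\widehat I\,)$, and it contains the kernel of $q$. Hence
 \begin{align*}
  \Def(\dat)\simeq P/\big((P\cap\ker\delta)+P_0\big)\simeq\delta(P)/\delta(P_0).
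 \end{align*}
 By definition, $\delta(P)=(A_L+A_R)\cap T^{\circ}$ and $\delta(P_0)=B_L+B_R$.
\end{proof}

\begin{proposition}\label{pro:strict}
 The datum $\dat$ is strict in each of the following cases:
 \begin{enumerate}[a)]
  \item there is a subspace $E\subset V$ with $E\cap T=F$, such that $L\cap E^{\perp}$ and $R\cap E^{\perp}$ lie in $T\oplus V^*$;
  \item $T^{\circ}$ is spanned by $T^{\circ}\cap(L+F)$ and $T^{\circ}\cap(R+F)$.
 \end{enumerate}
 If $L$, $R$, $L_U$ and $R_U$ are all graphs of bivectors, then $\Def(\dat)=0$ is equivalent to a).
\end{proposition}
\begin{proof}
 Let $w=(u+\xi,v+\eta)\in P$. We must move $w$ into $\ker\delta$ by adding an element of $(L\cap I)\oplus(R\cap I)$.

 a) Since $F^{\circ}=E^{\circ}+T^{\circ}$, there is $\zeta\in E^{\circ}$ with $\xi-\zeta\in T^{\circ}$, and then also $\eta-\zeta\in T^{\circ}$. Taking orthogonals in the hypothesis gives $T^{\circ}\subset L+E$. So there is $e\in E$ with $\ell:=e+(\xi-\zeta)\in L$. Now
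 \begin{align*}
  (u+\xi)-\ell=(u-e)+\zeta\in L\cap E^{\perp}\subset T\oplus V^* .
 \end{align*}
 Thus $e\in E\cap T=F$, and $\ell\in L\cap I$. In the same way we change the covector of $v+\eta$ to $\zeta$.

 b) Write $\delta w=\nu-\nu'$, where $\nu,\nu'\in T^{\circ}$, $f+\nu\in L$ and $f'+\nu'\in R$ for some $f,f'\in F$. Subtract $(f+\nu,f'+\nu')$ from $w$.

 For the last assertion, suppose that the four Lagrangians are graphs of bivectors and that the defect is zero. As $C_U=0$, the datum is strict. Every covector on $U$ occurs in an element of $W_U$, so it is induced by an element of $A_L\cap A_R$. That is, $(A_L\cap A_R)+T^{\circ}=F^{\circ}$. Then $E:=(A_L\cap A_R)^{\circ}$ satisfies $E\cap T=F$, and both bivectors map $E^{\circ}$ into $T$.
\end{proof}

\begin{remark}\label{rem:nowitness}
 Condition a) is \eqref{eq:wit3} at a single point. It implies $K(L)\subset T$, because $K(L)\subset L\cap E^{\perp}$. It also implies $K(L_U)=q(K(L))$, since in the proof we may take $\zeta=0$ when $\xi\in T^{\circ}$. These are the two obstructions to witnesses mentioned in the Introduction.
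\end{remark}

\section{Concurring reduction without witnesses}

\begin{summary}
We prove that reductions of zero defect respect concurrence. For strict reductions, we identify a form of concurrence which is reproduced exactly.
\end{summary}

\begin{theorem}\label{thm:main}
 Let $L_M$ and $R_M$ be Dirac structures with Dirac reductions $L_Y$ and $R_Y$.
 \begin{enumerate}[a)]
  \item If $L_M$ and $R_M$ concur and $x$ is regular, then $\Upsilon_{L_Y\circledast R_Y}$ restricts to zero on a subspace of $(L_Y\circledast R_Y)_{p(x)}$ of codimension at most $\dim\Def(\dat_x)$.
  \item If $L_M$ and $R_M$ concur, and the regular points of zero defect have dense image in $Y$, then $L_Y$ and $R_Y$ concur weakly.
  \item If $L_M$ and $R_M$ merely concur along $X$, and the defect is zero on a dense subset of $X$, then $L_Y$ and $R_Y$ concur weakly.
 \end{enumerate}
 In b) and c), the reductions concur if $L_Y\circledast R_Y$ is smooth. This is the case if one of them is Poisson.
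\end{theorem}
\begin{proof}
 Let $x$ be regular. The subspace
 \begin{align*}
  W':=q(P_x\cap\ker\delta)+(C_Y\oplus C_Y)_{p(x)}
 \end{align*}
 has codimension $\dim\Def(\dat_x)$ in $W_{Y,p(x)}$. So $\jmath(W')$ has at most that codimension in the cotangent product. Take three elements $w_j'=qw_j+c_j$ of $W'$, with $\delta w_j=0$ and $c_j\in C_Y\oplus C_Y$. Both parts of Lemma \ref{lem:product}, applied on $Y$, allow us to discard the $c_j$. The Gauss equation then gives
 \begin{align}\label{eq:key}
  \Upsilon_{L_Y\circledast R_Y}(\jmath w_1',\jmath w_2',\jmath w_3')=\Upsilon_{L_Y\circledast R_Y}(\overline w_1,\overline w_2,\overline w_3)=\Theta_M(w_1,w_2,w_3).
 \end{align}
 The anchors of the $w_j$ are tangent to $X$, and $C_M|_X$ has constant rank near $x$. If $L_M$ and $R_M$ concur, the right-hand side therefore vanishes by Lemma \ref{lem:product} a). This proves a).

 In case b), it follows that the Courant tensor vanishes on a dense subset of $Y$. By continuity it vanishes on the open, dense set where $L_Y\circledast R_Y$ is smooth.

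 In case c), the right-hand side of \eqref{eq:key} vanishes on an open, dense set of regular points. Those of zero defect are dense in $X$, so their image is dense in $Y$, and we conclude as in b). Finally, if $L_Y$ or $R_Y$ is Poisson, then $C_Y=0$ and the product is smooth.
\end{proof}

By Proposition \ref{pro:strict} a), a common witness makes every $\dat_x$ strict. So Theorem \ref{thm:main} contains the witness theorem for concurring structures. By Corollary \ref{cor:along}, it also contains it for weakly concurring structures whose product is smooth near a dense set of points of $X$. Example \ref{ex:weak} shows that some such proviso is necessary.

The next statement has the same notion in its hypothesis and in its conclusion, so it can be used for reduction in stages.

\begin{proposition}\label{pro:heredity}
 Let $L_M$ and $R_M$ have Dirac reductions, and let every $\dat_x$ be strict, as happens when there is a common witness. If $L_M$ and $R_M$ concur along every submanifold of $M$, then $L_Y$ and $R_Y$ concur along every submanifold of $Y$.
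\end{proposition}
\begin{proof}
 Let $Y'\subset Y$ be a submanifold, and let $Z:=X\times_YY'$, a submanifold of $X$. Choose an open, dense set $O\subset Z$ on which $L_M\cap I$ and $R_M\cap I$ have locally constant rank, and on which the condition of Definition \ref{def:along} holds for $Z$.

 Let $x\in O$. By strictness, any three elements of $W_{Y,p(x)}$ with anchors tangent to $Y'$ have lifts $w_j\in P_x\cap\ker\delta$. The anchors of these lifts are tangent to $Z$, so \eqref{eq:transfer} gives $\Theta_Y(qw_1,qw_2,qw_3)=\Theta_M(w_1,w_2,w_3)=0$. The set $p(O)$ is open and dense in $Y'$.
\end{proof}

\section{Optimality}

\begin{summary}
We prove the converse of Theorem \ref{thm:main}. A nonzero defect is detected by two constant Dirac structures and a submanifold bent in a single direction.
\end{summary}

\begin{definition}
 A {\bf realization} of a datum $\dat$ consists of a diagram \eqref{triangle}, concurring Dirac structures $L_M,R_M$ which have Dirac reductions, and a regular point $x$ with $\dat_x\simeq\dat$. The datum is {\bf conclusive} if $\Upsilon_{L_Y\circledast R_Y}$ vanishes at $p(x)$ in every realization.
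\end{definition}

Some data are conclusive for reasons unrelated to the defect; this is so whenever $\dim U\le2$. To isolate such cases, let
\begin{align*}
 \mathsf u,\mathsf v:W_U\longrightarrow U/C_U=T/\widehat F
\end{align*}
be the maps induced by the two anchors.

\begin{definition}
 The datum $\dat$ is {\bf thin} if $\alpha\mathsf u+\beta\mathsf v$ has rank at most one for some $(\alpha,\beta)\neq(0,0)$, or if $\ker\mathsf u\cap\ker\mathsf v$ has codimension at most two in $W_U$.
\end{definition}

Thinness depends only on $L_U$ and $R_U$. If these are the graphs of bivectors $\nu_L$ and $\nu_R$, then $W_U=U^*$, $\mathsf u=\nu_L^{\sharp}$ and $\mathsf v=\nu_R^{\sharp}$. Skew forms have even rank, and those on a plane form a line. So in that case $\dat$ is thin exactly when $\nu_L$ and $\nu_R$ are linearly dependent.

A datum is {\bf trivial} if $T=V$ and $F=0$. One trivial datum is
\begin{align*}
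 \mathfrak s:=\big(\mathbb R^4,\mathbb R^4,0,\Gr(e_1\wedge e_2),\Gr(e_3\wedge e_4)\big).
\end{align*}

\begin{theorem}[Optimality]\label{thm:optimal}
 For every linear datum $\dat$, the following are equivalent:
 \begin{enumerate}[i)]
  \item $\Def(\dat)=0$;
  \item $\dat\oplus\mathfrak t$ is conclusive for every trivial datum $\mathfrak t$;
  \item $\dat\oplus\mathfrak s$ is conclusive.
 \end{enumerate}
 If $\dat$ is not thin, they are also equivalent to $\dat$ being conclusive.
\end{theorem}

The first lemma is a variant of a standard fact on locally linearly dependent operators; cf.\ \cite{BS}.

\begin{lemma}\label{lem:lld}
 Let $\dat$ be not thin, and let $0\neq\epsilon\in W_U^*$. Then there is $\theta\in(T/\widehat F)^*$ such that $\mathsf u^*\theta\wedge\mathsf v^*\theta\wedge\epsilon\neq0$.
\end{lemma}
\begin{proof}
 Suppose not. Let $H=\ker\epsilon$, and let $f\theta$ and $g\theta$ be the restrictions of $\mathsf u^*\theta$ and $\mathsf v^*\theta$ to $H$. Then $f\theta\wedge g\theta=0$ for all $\theta$. The maps $f$ and $g$ are linearly independent, since a combination $\alpha\mathsf u+\beta\mathsf v$ which vanishes on $H$ has rank at most one.

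 Suppose that $f\theta_1$ and $f\theta_2$ are independent. Then $g\theta_j=c_jf\theta_j$, and testing on $\theta_1+\theta_2$ shows that $c_1=c_2=:c$. The map $h:=g-cf$ kills $\theta_1$ and $\theta_2$, and satisfies $f\theta\wedge h\theta=0$. Polarizing, we get $f\theta_j\wedge h\theta=0$ for $j=1,2$ and all $\theta$. Hence $h=0$, a contradiction.

 So $f$ has rank one, and by symmetry so does $g$. A covector $\theta$ outside both kernels shows that their images coincide. Then $\mathsf u$ and $\mathsf v$ vanish on a common hyperplane of $H$, and $\dat$ is thin, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:bend}
 Let $\dat$ be not thin, with $\Def(\dat)\neq0$. Then there are $n\in V\setminus T$, annihilated by $B_L+B_R$, and $\theta\in T^*$, vanishing on $\widehat F$, such that
 \begin{align}\label{eq:bend}
  \cyc\langle\delta w_3,n\rangle\big(\theta(u_1)\theta(v_2)-\theta(u_2)\theta(v_1)\big)\neq0
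 \end{align}
 for some $w_1,w_2,w_3\in P$.
\end{lemma}
\begin{proof}
 By Lemma \ref{lem:formula}, some $n\in V$ is annihilated by $B_L+B_R$ but not by $\delta(P)\subset T^{\circ}$. Then $n\notin T$, and $\epsilon(qw):=\langle\delta w,n\rangle$ is a well-defined nonzero covector on $W_U$. Take $\theta$ from Lemma \ref{lem:lld}. The sum in \eqref{eq:bend} is the value of $\mathsf u^*\theta\wedge\mathsf v^*\theta\wedge\epsilon$ on $(qw_1,qw_2,qw_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
 The defect is additive under direct sums, and it vanishes for trivial data by Lemma \ref{lem:formula}. So i) implies ii) by Theorem \ref{thm:main} a). Clearly ii) implies iii), and also that $\dat$ is conclusive.

 The datum $\dat\oplus\mathfrak s$ has the same defect as $\dat$. It is never thin, because $\mathfrak s$ is not thin and ranks add. It therefore suffices to show that a datum $\dat$ which is not thin and has nonzero defect is not conclusive.

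 \medskip\noindent\emph{Step 1. The diagram.} Let $M:=V$, with the constant structures $L_M:=L$ and $R_M:=R$. Their product is constant, so they concur. Take $n$ and $\theta$ from Lemma \ref{lem:bend}. Let $X$ be an open ball about $0$ in $T$, let $p:X\to Y\subset T/F$ be the projection onto its image, and set
 \begin{align*}
  i(x):=x+\tfrac12\theta(x)^2\,n .
 \end{align*}
 The fibres of $p$ are convex, and $i$ is an embedding because $n\notin T$. Its differential at $x$ is
 \begin{align*}
  i_*(z)=z+\theta(x)\theta(z)\,n .
 \end{align*}
 Hence $\dat_0=\dat$. Moreover, $I_x$ and $q_x:I_x^{\perp}\to U\oplus U^*$ depend on $x$ only through $\theta(x)$, which is a linear function of $p(x)$.

 \medskip\noindent\emph{Step 2. The reductions exist.} Let $a=u+\xi\in L\cap\widehat I$. Then $\theta(u)=0$, so $i_*(u)=u$ at every point. Also $\xi\in B_L$ annihilates $T$ and $n$, so $i^*(\xi)=0$ at every point. Therefore
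 \begin{align}\label{eq:persist}
  && a\in I_x^{\perp} \ \text{ and } \ q_x(a)=q_0(a) && \text{for all } x\in X,\ a\in L\cap\widehat I .
 \end{align}
 In particular, $L\cap I_0\subset L\cap I_x$. The dimension of $L\cap I_x$ is upper semicontinuous, so it is constant once we shrink the ball. Then $L\cap I_x^{\perp}$ depends smoothly on $\theta(x)$, and so does the Lagrangian $q_x(L\cap I_x^{\perp})$. This defines a Lagrangian subbundle $L_Y=p_!i^!(L_M)$. It is Dirac by Lemma \ref{lem:transfer} and \eqref{eq:courant}. The same argument applies to $R$.

 \medskip\noindent\emph{Step 3. The origin is regular.} We have $q_0(L\cap\widehat I\,)=C_U=q_0(R\cap\widehat I\,)$. By \eqref{eq:persist} and its analogue for $R$, every fibre of $C_Y$ contains $C_U=C_{Y,0}$. By upper semicontinuity, $C_Y$ has constant rank near $0$. The ranks of $L_M\cap I$ and $R_M\cap I$ are constant by Step 2, and $C_M$ is constant.

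 \medskip\noindent\emph{Step 4. The reductions do not concur.} For the flat connection of $V$ we have $\Theta^{\nabla}=0$, and $\II(u,v)=\theta(u)\theta(v)\,n \bmod T$ at the origin. So the right-hand side of \eqref{eq:gauss} is the sum in \eqref{eq:bend}. Hence $\Upsilon_{L_Y\circledast R_Y}$ does not vanish at $p(0)$.
\end{proof}

\begin{corollary}\label{cor:poisson}
 Suppose that $L_U$ and $R_U$ are the graphs of nonzero bivectors. Then $\dat$ is conclusive if and only if $\Def(\dat)=0$ or the two bivectors are proportional.
\end{corollary}
\begin{proof}
 If the bivectors are independent, apply Theorem \ref{thm:optimal}. If $\nu_R=c\,\nu_L$ with $c\neq0$, then $v=cu$ on $W_U$. In any realization, \eqref{eq:courant} and \eqref{eq:theta} then give $\Theta_Y=c\,\Upsilon_{L_Y}+c^{-1}\Upsilon_{R_Y}=0$ at $p(x)$, and Lemma \ref{lem:product} a) concludes the proof.
\end{proof}

\section{Further comments and examples}

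\subsection{One-sided reductions}

A common witness constrains both structures. By contrast, the next result asks nothing of $R_M$ beyond what is needed to pose the question.

\begin{corollary}\label{cor:onesided}
 Let $L_M$ have a Dirac reduction, and suppose that $N^*X\subset L_M+F$. If $R_M$ is any Dirac structure which concurs with $L_M$ and has a Dirac reduction, then $L_Y$ and $R_Y$ concur weakly.
\end{corollary}
\begin{proof}
 Combine Proposition \ref{pro:strict} b) and Theorem \ref{thm:main} b).
\end{proof}

\begin{example}[Moment maps]
 Let a connected Lie group $G$ act on $(M,L_M)$ with infinitesimal action $\mathrm a$ and equivariant moment map $\mu$, so that $\mathrm a(\zeta)+\dd\langle\mu,\zeta\rangle\in\Gamma(L_M)$ for $\zeta\in\mathfrak g$. Suppose that $0$ is a regular value, that $G$ acts freely and properly on $X=\mu^{-1}(0)$, and that $L_M$ has a Dirac reduction to $Y=X/G$. The forms $\dd\langle\mu,\zeta\rangle$ span $N^*X$, so Corollary \ref{cor:onesided} applies. The action need not be Hamiltonian for $R_M$.
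\end{example}

\begin{example}[Leaves]\label{ex:leaf}
 Let $\pi_L$ and $\pi_R$ be commuting Poisson structures. Let $X=Y$ be an open subset of a leaf of $\pi_L$, on which $\pi_R^{\sharp}(N^*X)$ has constant rank. Then $i^!\Gr(\pi_R)$ is Dirac, and by Corollary \ref{cor:onesided} it concurs with the symplectic form of $X$. Its kernel is
 \begin{align*}
  \pi_R^{\sharp}(\ker\pi_L^{\sharp})\cap TX .
 \end{align*}
 When this kernel is nonzero, no witness exists, by Remark \ref{rem:nowitness}. That happens for $M=\mathfrak{su}(n)\simeq\mathfrak{su}(n)^*$, with $\pi_L$ the linear Poisson structure and $\pi_R$ its constant value at some $\alpha\neq0$. Indeed, on a regular orbit $N_x^*X=\mathfrak g_x$ is abelian, so the kernel is $[\mathfrak g_x,\alpha]$, which is generically nonzero.

 The kernel above is the distribution by which one divides in the bihamiltonian reduction of \cite{CMP}. That reduction is therefore a restriction of zero defect, followed by a reduction by kernels in the sense of \cite[Section 8]{AAFM}. This agrees with the conjecture made there, that the known recipes come from kernels.
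\end{example}

\subsection{Coisotropic submanifolds and fixed points}

\begin{example}
 Let $\pi_L$ and $\pi_R$ commute, and let $X=Y$ be coisotropic for both, with the same characteristic distribution $\pi_L^{\sharp}(N^*X)=\pi_R^{\sharp}(N^*X)$, of constant positive rank. This distribution is $C_Y$. So $B_L=N^*X$, the defect vanishes, and the induced structures concur. There is no witness, since they are not Poisson.

 Here reduction need not even commute with $\circledast$. If $\pi_R=-\pi_L$ is symplectic and $X$ is Lagrangian, then $L_Y\circledast R_Y=TX$, whereas $i^!(L_M\circledast R_M)=T^*X$.
\end{example}

\begin{example}\label{ex:fixed}
 Let a compact group $G$ preserve the concurring structures $L_M$ and $R_M$, and let $X=Y$ be a component of the fixed-point set. Averaging over $G$ defines a projection $\mathrm{av}$ of $\T M|_X$. It takes values in $I^{\perp}$, kills $N^*X$, and satisfies $q\circ\mathrm{av}=q$ on $I^{\perp}$. So for every invariant Dirac structure $D$, the family $i^!(D)=q(\mathrm{av}(D|_X))$ is smooth, and hence Dirac.

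 If $w\in P_x$, then $\mathrm{av}(w)$ is a lift of $qw$ in $\ker\delta$, so $\dat_x$ is strict. It follows that $i^!(L_M)\circledast i^!(R_M)\subset i^!(L_M\circledast R_M)$, with equality because both are Lagrangian. The induced structures therefore concur. A common witness can exist only if both kernels are tangent to $X$.
\end{example}

\subsection{Dirac brackets}

For second-class constraints, the converse holds for any given pair of Poisson structures, and for almost every submanifold.

\begin{corollary}\label{cor:diracbracket}
 Let $\pi_L$ and $\pi_R$ commute. Let $T\subset T_xM$ be a complement to both $\pi_L^{\sharp}(T^{\circ})$ and $\pi_R^{\sharp}(T^{\circ})$, on which the induced bivectors are linearly independent. For a submanifold $X$ with $T_xX=T$, let $\nu_L,\nu_R$ be the Dirac brackets on $X$ near $x$. Fix a torsion-free connection on $M$.
 \begin{enumerate}[a)]
  \item If $\pi_L^{\sharp}(T^{\circ})=\pi_R^{\sharp}(T^{\circ})$, then $[\nu_L,\nu_R]_x=0$ for every such $X$.
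  \item Otherwise $[\nu_L,\nu_R]_x\neq0$, unless $\II_x$ lies in a certain proper, possibly empty, affine subspace of $S^2T^*\otimes(T_xM/T)$.
 \end{enumerate}
\end{corollary}
\begin{proof}
 Take $Y=X$. The point $x$ is regular, and $\Upsilon_{\Gr(\nu_L+\nu_R)}$ is a nonzero multiple of $[\nu_L,\nu_R]$. The spaces $A_L=\pi_L^{\sharp}(T^{\circ})^{\circ}$ and $A_R=\pi_R^{\sharp}(T^{\circ})^{\circ}$ are complements to $T^{\circ}$, and $B_L=B_R=0$. By Lemma \ref{lem:formula}, the defect vanishes exactly when $A_L=A_R$. So a) follows from Theorem \ref{thm:main} a).

 The right-hand side of \eqref{eq:gauss} depends on $X$ only through $\II_x$, and is affine in it. In case b), its linear part is nonzero by Lemma \ref{lem:bend}.
\end{proof}

\subsection{Concurrence versus weak concurrence}

Even with a common witness, neither notion is preserved on its own.

\begin{example}[Weak concurrence is not preserved]\label{ex:weak}
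 On $M=\mathbb R^7$, with coordinates $(x,y,z_1,z_2,s_1,s_2,t)$, consider the two submersions to $\mathbb R^5$
 \begin{align*}
  & f=(x,y,z_1,z_2,t), & g=(x,y,z_1-ts_1,z_2-ts_2,t),
 \end{align*}
 and the Dirac structures
 \begin{align*}
  & L_M=f^!\Gr(\partial_x\wedge\partial_y), & R_M=g^!\Gr(x\,\partial_{z_1}\wedge\partial_{z_2}).
 \end{align*}
 Their kernels are spanned by the $\partial_{s_j}$ and by the $\partial_{s_j}+t\partial_{z_j}$, respectively. Where $t\neq0$, the product is the constant structure
 \begin{align*}
  \langle\,\partial_y+\dd x,\ -\partial_x+\dd y,\ \dd t,\ \partial_{s_1},\ \partial_{s_2},\ \partial_{z_1},\ \partial_{z_2}\,\rangle .
 \end{align*}
 So $L_M$ and $R_M$ concur weakly. The smooth sections of their product are even closed under the bracket: they are generated by the list above, with $t\partial_{z_j}$ in place of $\partial_{z_j}$.

 Let $X=Y=\{t=0\}$. Both structures contain $\dd t$, so their restrictions to $X$ contain $N^*X$ and have anchors tangent to $X$. These restrictions are involutive along $i$ by \cite[Lemma 8]{AAFM}. Hence $E=0$ is a common witness in the sense of \cite[Definition 20]{AAFM}. However, $L_Y\circledast R_Y$ is the pullback to $\mathbb R^6$ of $\Gr(\partial_x\wedge\partial_y+x\,\partial_{z_1}\wedge\partial_{z_2})$, and it is nowhere involutive:
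 \begin{align*}
  \big\langle[-\partial_x+\dd y,\ x\partial_{z_2}+\dd z_1],\ -x\partial_{z_1}+\dd z_2\big\rangle=-1 .
 \end{align*}

 Thus \cite[Theorem 28]{AAFM} needs a further hypothesis, such as concurrence along $X$. Step 5 of its proof extends sections of $W_M$ from $X$ to an open set of $M$. That is not always possible here, because $C_M$ has rank two on $X$ and rank zero elsewhere.
\end{example}

\begin{example}[Smoothness is not preserved]
 Let $M=X=\mathbb R^3$ and $p(x,y,z)=(x,y)$. Let $L_M$ and $R_M$ be the graphs of the foliations spanned by $\partial_x$ and by $\partial_x+y\partial_y+\partial_z$. These vector fields commute and are everywhere independent, so $L_M$ and $R_M$ concur. The reductions are the foliations spanned by $\partial_x$ and by $\partial_x+y\partial_y$, and $F$ is a common witness by \cite[Proposition 24]{AAFM}. But $L_Y\circledast R_Y$ equals $TY$ for $y\neq0$, and $\langle\partial_x,\dd y\rangle$ for $y=0$. So the word ``weakly'' cannot be dropped from Theorem \ref{thm:main}.
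\end{example}

\subsection{The limits of pointwise criteria}

No proper class of linear data gives a \emph{necessary} condition for the reductions to concur. Indeed, every datum occurs for constant structures and a linear diagram, and then the reductions are constant and concur. So an exact criterion must involve derivatives, as Theorem \ref{thm:gauss} does.

One might still look for a best criterion to be imposed at all points at once. Call a class $\mathcal C$ of linear data {\bf sufficient} if the Dirac reductions of concurring structures concur weakly whenever $\dat_x\in\mathcal C$ for all $x\in X$.

\begin{proposition}\label{pro:nobest}
 Every pair of Dirac structures is the Dirac reduction of a concurring pair. Moreover, there is no largest sufficient class.
\end{proposition}
\begin{proof}
 Given $L_Y$ and $R_Y$, let $M=Y\times Y$, $L_M=\pr_1^!(L_Y)$ and $R_M=\pr_2^!(R_Y)$. The two kernels span $TM$, so $L_M\circledast R_M=TM$. Pulling back to the diagonal gives $L_Y$ and $R_Y$.

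 For $s\neq0$, the rescaling $\mathcal R_s(u+\xi)=su+\xi$ sends Dirac structures to Dirac structures. So the class $\mathcal C_s$ of data with $L_U\circledast R_U=\mathcal R_s(L_U)$ is sufficient. On $Y=\{(x,y,z)\mid z>0\}$, take
 \begin{align*}
  & L_Y=\langle\partial_y+\dd x,\ -\partial_x+\dd y,\ \partial_z\rangle, & R_Y=\Gr(z\,\partial_x\wedge\partial_y),
 \end{align*}
 and realize this pair as above. The datum at $(x,y,z)$ lies in $\mathcal C_{1+z}$. Yet
 \begin{align*}
  \big\langle[\partial_z,\ (1+z)\partial_y+\dd x],\ -(1+z)\partial_x+\dd y\big\rangle=1,
 \end{align*}
 so $L_Y$ and $R_Y$ do not concur weakly. Hence no sufficient class contains all the $\mathcal C_s$.
\end{proof}

\subsection{Comparison with the literature}

\begin{enumerate}[I)]
 \item Cotangent products and concurrence are due to Frejlich and Mart\'inez Torres \cite{FMT}. The problem treated here, its formulation through \eqref{triangle}, and the notion of witness come from \cite{AAFM}. So does the idea of lifting reduced pairs to pairs with a common covector, which underlies Definition \ref{def:defect}. In \cite{AAFM} the lifts are sections built from a witness; here they are needed at one point only.

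 \item For Poisson structures, \eqref{eq:wit3} reads $\pi^{\sharp}(E^{\circ})\subset TX$. This is the algebraic half of the Marsden--Ratiu conditions \cite{MR}, in the form given by Falceto and Zambon \cite{FZ}. Proposition \ref{pro:strict} and Corollary \ref{cor:poisson} show that, for reductions from Poisson pairs to linearly independent Poisson pairs, this half is exactly what makes a datum conclusive.

 \item De Sole, Kac and Valeri \cite{DKV} proved, for Poisson vertex algebras, that compatibility survives when the constraints are central for one bracket and second-class for the other. Corollary \ref{cor:onesided} extends the finite-dimensional form of their statement about the constraint manifold. It allows Dirac structures and quotients, and has no nondegeneracy assumption.

 \item Mykytyuk and Panasyuk \cite{MP} note that the Dirac brackets of compatible symplectic structures need not be compatible, and prove that they are on certain isotropy submanifolds. Their theorem, and Xu's study of fixed loci of Poisson involutions \cite{Xu}, are the antecedents of Example \ref{ex:fixed}.

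 \item The expression of the Dorfman bracket through a torsion-free connection (Lemma \ref{lem:derivative}) and the behaviour of a curve of Lagrangians under reduction (Lemma \ref{lem:transfer}) are standard. Gauss-type equations for submanifolds of a single Poisson manifold appear in Vaisman \cite{Vaisman}. We know of no earlier version of Theorems \ref{thm:gauss} and \ref{thm:optimal}, even for two Poisson structures.
\end{enumerate}

\end{document}
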